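# A short proof of the power-law central limit theorem for convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Klartag's theorem that most marginals of dimension $n^\kappa$ of an isotropic convex body in $\mathbb R^n$ are within $n^{-\kappa}$ of Gaussian in total variation. The only outside inputs are Prékopa's theorem, Borell's lemma and Gaussian concentration. No thin-shell estimate is assumed: we derive one, of width $n^{1/4}$, from two explicit integrals. The proof gives $\kappa=1/14$.

## 1. Introduction

A random vector is *log-concave* if it has a log-concave density. The uniform distribution on a convex body is an example. It is *isotropic* if it has mean zero and identity covariance. We write
$$d(U,V)=\sup_A|\mathbb P(U\in A)-\mathbb P(V\in A)|.$$
Let $\sigma_{n,\ell}$ be the invariant probability measure on the Grassmannian $G_{n,\ell}$. For a subspace $E$, let $P_E$ be the orthogonal projection onto $E$ and $G_E$ a standard Gaussian vector in $E$. The letters $c,C$ denote positive universal constants that may change from line to line.

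**Theorem 1.** *Let $X$ be isotropic and log-concave in $\mathbb R^n$, and let $1\le\ell\le n$. There is a set $\mathcal E\subseteq G_{n,\ell}$ with $\sigma_{n,\ell}(\mathcal E)\ge1-e^{-\sqrt n}$ such that*
$$d(P_EX,G_E)\le C\,\ell^{3/4}n^{-1/8}\qquad\text{for all }E\in\mathcal E.$$
*In particular, if $\ell\le cn^{1/14}$, this distance is at most $n^{-1/14}$.*

The last assertion is the main theorem of Klartag [K2, Theorem 1.1], with $\kappa=1/14$. The proof in [K2] produces an exponent below $10^{-5}$. On the way we prove the following.

**Theorem 2.** *Let $X$ be isotropic and log-concave in $\mathbb R^n$, and put $T=|X|^2/n$. Then*
$$\mathbb E(T-1)^2\le \frac C{\sqrt n},\qquad\qquad \mathbb P(|T-1|\ge t)\le Ce^{-ctn^{1/4}}\quad(0\le t\le1).$$

Since $|\sqrt T-1|\le|T-1|$, this gives the thin-shell theorem [K2, Theorem 1.3] with any fixed $\kappa<1/8$.

### Previous work

The central limit theorem for convex sets was conjectured in [ABP] and [BV]. Klartag [K1] proved it with logarithmic rates, and Fleury, Guédon and Paouris [FGP] gave another proof. Fresen [Fr] gave a simplified proof, for $\ell=1$ and with a logarithmic rate. The power law is due to Klartag [K2], and a pointwise version to Eldan and Klartag [EK].

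The central difficulty is to bound the thin-shell width $(\mathbb E(|X|-\sqrt n)^2)^{1/2}$ by $n^{1/2-c}$. There are three main approaches.

- **Concentration on the orthogonal group** gives the widths $n^{2/5+o(1)}$ [K2], $Cn^{3/8}$ [Fl] and $Cn^{1/3}$ [GM]. It requires Lipschitz bounds, as the subspace rotates, for the logarithms of marginal densities or of their radial moments.
- **Eldan's stochastic localization** [El] gives $Cn^{1/4}$ (Lee and Vempala [LV]), $n^{o(1)}$ (Chen [Ch]) and finally a constant (Klartag and Lehec [KL1]). It requires the analysis of a matrix-valued Itô process.
- **Moment measures** give the sharp bound $\operatorname{Var}|X|^2\le8n$ (Chen and Klartag [CK]). The computation is short. It rests on existence and regularity theory for a Monge–Ampère equation, a Poincaré inequality for the associated Hessian metric, and an $H^{-1}$ inequality.

A constant width also follows from the recent proofs of the Kannan–Lovász–Simonovits conjecture; see [BKL], [BK] and the account in [KL2]. For $\ell=1$, the optimal rate in Kolmogorov distance is deduced from the optimal thin-shell bounds in [K3]. Any thin-shell theorem must still be followed by a separate argument to reach total variation in dimension $n^\kappa$.

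### What is new

The contribution is the proof. Theorem 2 recovers the Lee–Vempala width and is weaker than [KL1] and [CK].

Our argument for it is as follows. Let $\Gamma$ be a $k\times n$ matrix with independent $N(0,1/n)$ entries, add Gaussian noise, and write
$$Z=\Gamma X+G=\sqrt{1+T}\cdot W.$$
For fixed $\Gamma$ the vector $Z$ is log-concave, so there is a homogeneous function $N$ with $N(Z)=1+O(k^{-1/2})$ (Lemma 3). Thus $W$ nearly determines $T$, through $N(W)\approx(1+T)^{-1/2}$. On the other hand, for $k$ up to about $\sqrt n$, the vector $W$ is nearly standard Gaussian whether we condition on $T$ being small or on $T$ being large (Lemma 4). So $W$ cannot distinguish these two events, and $T$ must be nearly constant.

Several ideas are borrowed. Passing to a random marginal and maximizing along rays comes from [K1]. Second-moment computations for random projections go back to Diaconis and Freedman [DF], and Reeves [R] developed them for densities with added Gaussian noise. Applying concentration to the distance from the Gaussian is standard; see for example [Me].

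The new step is to divide by $\sqrt{1+T}$ *after* adding the noise, and then to test $W$ with a homogeneous function. The division makes the second moment exactly computable with no prior knowledge of $|X|$. The test needs only one matrix for which two total variation distances are at most $1/4$. Consequently we need no pointwise density estimates, nets, Fourier inversion, analysis on $SO(n)$, stochastic calculus or optimal transport. Lemma 4 is then used a second time to pass from Theorem 2 to Theorem 1.

## 2. Standard facts

Throughout, $G$ is a standard Gaussian vector of the appropriate dimension, and $\Gamma$ is a matrix with $n$ columns and independent $N(0,1/n)$ entries. They are independent of each other and of everything else. The letter $M$ denotes a deterministic matrix, and $\|M\|$ is its Hilbert–Schmidt norm. We use three textbook results.

- **Prékopa's theorem** [P]. Marginals of log-concave functions are log-concave. Hence surjective linear images of log-concave vectors are log-concave, and so is $MX+G$ when $X$ is log-concave.
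- **Borell's lemma** ([Bo]; [MS, Appendix III]). If $X$ is log-concave, $K$ is convex and symmetric, and $q=\mathbb P(X\in K)>1/2$, then
$$\mathbb P(X\notin tK)\le q\Big(\frac{1-q}q\Big)^{(t+1)/2}\qquad(t\ge1).$$
- **Gaussian concentration** [BLM, Theorem 5.6]. If $F$ is $\Lambda$-Lipschitz for $\|\cdot\|$, then $\mathbb P(F(\Gamma)>\mathbb EF(\Gamma)+\Lambda t)\le e^{-nt^2/2}$ for $t>0$.

Let $X$ be isotropic and log-concave, and let $|\theta|=1$. The slab $\{|\langle x,\theta\rangle|\le2\}$ and the ball $\{|x|^2\le4n\}$ each have probability at least $3/4$. Borell's lemma for the slab gives a universal constant $b_0$ with
$$\mathbb E\,e^{|\langle X,\theta\rangle|/b_0}\le2.\tag{1}$$
In particular $\mathbb E\langle X,\theta\rangle^8\le C$. By Jensen's inequality, and by Hölder's inequality in the form $\mathbb E\xi^2\le(\mathbb E|\xi|)^{2/3}(\mathbb E\xi^4)^{1/3}$, we get
$$\mathbb ET^4\le C,\qquad\mathbb E|\langle X,\theta\rangle|\ge c.\tag{2}$$
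Borell's lemma for the ball, with $t=3$, gives
$$\mathbb P(T>36)\le\tfrac13\,\mathbb P(T>4).\tag{3}$$

We also use two elementary properties of Gaussian noise. First, if $U$ has moments of all orders, then $U+\varepsilon G$ has a positive Schwartz density. Second, $d(u+\varepsilon G,u'+\varepsilon G)\le|u-u'|/\varepsilon$ for fixed vectors $u,u'$. By conditioning, any jointly distributed $U,U'$ therefore satisfy
$$d(U+\varepsilon G,\,U'+\varepsilon G)\le\mathbb E|U-U'|/\varepsilon.\tag{4}$$

## 3. Two integrals

**Lemma 3.** *Let $Z$ have a positive, log-concave Schwartz density $g$ on $\mathbb R^k$. There is a Borel function $N:\mathbb R^k\to[0,\infty)$, with $N(tz)=tN(z)$ for $t>0$, such that for every $\delta>0$ each of the events $\{N(Z)\le e^{-\delta}\}$ and $\{N(Z)\ge e^{\delta}\}$ has probability at most $\cosh(\delta/2)^{-k}$.*

*Proof.* For $z\ne0$, the function $h_z(r)=r^kg(rz)$ is strictly log-concave on $(0,\infty)$ and tends to $0$ at both ends. Define $1/N(z)$ to be its unique maximum point, and put $N(0)=0$. Then $N$ is homogeneous. It is Borel because, for $z\neq 0$, we have $N(z)<t$ exactly when $h_z'(1/t)>0$.

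Take $\lambda=e^{\delta}$ for the first event and $\lambda=e^{-\delta}$ for the second. At each point $z\neq0$ of the event, $\lambda$ lies between $1$ and the maximum point of $h_z$. Hence $g(z)=h_z(1)\le h_z(\lambda)=\lambda^kg(\lambda z)$. By log-concavity, the event has probability at most
$$\int\sqrt{g(z)\,\lambda^kg(\lambda z)}\,dz\le\lambda^{k/2}\int g\Big(\frac{1+\lambda}2z\Big)dz=\Big(\frac{2\sqrt\lambda}{1+\lambda}\Big)^k=\cosh(\delta/2)^{-k}.\qquad\square$$

The next lemma assumes neither log-concavity nor isotropy.

**Lemma 4.** *Let $b,\varepsilon>0$. Let $Y$ be a random vector in $\mathbb R^n$ with $|Y|\le6\sqrt n$ and $\mathbb Ee^{|\langle Y,\theta\rangle|/b}\le2$ for all unit vectors $\theta$. For a $k\times n$ matrix $M$, put*
$$W_M=\frac{MY+\varepsilon G}{s(Y)},\qquad s(y)=\sqrt{\varepsilon^2+|y|^2/n},\qquad\Delta(M)=d(W_M,G).$$
*Then $\mathbb E\Delta(\Gamma)\le\sqrt\eta$, where $\eta=6kb/(\varepsilon^2\sqrt n)$.*

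*Proof.* We may assume $\eta\le1$. Let $\varphi$ be the standard Gaussian density on $\mathbb R^k$. Let $q_{M,y}$ be the Gaussian density of $(My+\varepsilon G)/s(y)$, so that $W_M$ has density $q_M=\mathbb E\,q_{M,Y}$.

Fix $y,y'$, and let $G'$ be an independent copy of $G$. The continuous function $(w,w')\mapsto\mathbb E[q_{\Gamma,y}(w)\,q_{\Gamma,y'}(w')]$ is the joint density of
$$\frac{\Gamma y+\varepsilon G}{s(y)}\qquad\text{and}\qquad\frac{\Gamma y'+\varepsilon G'}{s(y')}.$$
The coordinates of these two vectors form $k$ independent centered Gaussian pairs, each with unit variances and correlation
$$\rho=\rho(y,y')=\frac{\langle y,y'\rangle}{n\,s(y)s(y')}.$$
Put $u=|\langle y,y'\rangle|/n$. Cauchy–Schwarz gives $s(y)s(y')\ge\varepsilon^2+u$, so $|\rho|\le u/(\varepsilon^2+u)<1$. Evaluating the bivariate normal density on the diagonal, we obtain
$$\mathbb E\int\frac{q_{\Gamma,y}\,q_{\Gamma,y'}}{\varphi}
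=\left(\int_{\mathbb R}\frac{e^{-t^2/(1+\rho)+t^2/2}}{\sqrt{2\pi(1-\rho^2)}}\,dt\right)^k
=\frac1{(1-\rho)^k}\le\Big(1+\frac u{\varepsilon^2}\Big)^k\le e^{ku/\varepsilon^2}.$$

Now integrate over independent copies $Y,Y'$. Given $Y'$, the exponent $k|\langle Y,Y'\rangle|/(n\varepsilon^2)$ is at most $\eta|\langle Y,\theta\rangle|/b$ for some unit vector $\theta$. Tonelli's theorem and Jensen's inequality give
$$\mathbb E\int\frac{q_\Gamma^2}{\varphi}\le2^\eta\le1+\eta.$$
Finally, $4\Delta(M)^2=(\int|q_M-\varphi|)^2\le\int q_M^2/\varphi-1$ by Cauchy–Schwarz. Hence $\mathbb E\Delta(\Gamma)^2\le\eta/4$. $\square$

## 4. Proof of Theorem 2

We first show that, for $0\le u<v\le4$,
$$\min\{\mathbb P(T\le u),\ \mathbb P(T\ge v)\}\le Ce^{-c(v-u)n^{1/4}}.\tag{5}$$
Let
$$A_-=\{T\le u\},\qquad A_+=\{v\le T\le36\},\qquad p=\min\{\mathbb P(A_-),\mathbb P(A_+)\}.$$
By (3), $\mathbb P(T\ge v)\le\frac32\mathbb P(A_+)$, so it suffices to bound $p$. Assume $p>0$ and put $L=\log_2(2/p)\ge1$. Define $a,\delta>0$ by
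$$\sqrt{1+u}=ae^{-\delta},\qquad\sqrt{1+v}=ae^{\delta}.$$
Then $(v-u)/20\le\delta\le1$. We claim that
$$\frac p4\le\cosh(\delta/2)^{-k}\qquad\text{for }k=\Big\lfloor\frac{\sqrt n}{384\,b_0L}\Big\rfloor.\tag{6}$$

This is trivial if $k=0$, so let $k\ge1$. By (1) and Jensen's inequality,
$$\mathbb E\big[e^{|\langle X,\theta\rangle|/(b_0L)}\,\big|\,A_\pm\big]\le(2/p)^{1/L}=2.$$
Thus Lemma 4 applies to $X$ conditioned on either event, with $\varepsilon=1$, $b=b_0L$ and $\sqrt\eta\le1/8$. The two resulting distances have expected sum at most $1/4$. We can therefore fix one $k\times n$ matrix $M$ such that, with
$$Z=MX+G,\qquad W=\frac Z{\sqrt{1+T}},$$
the conditional laws of $W$ given $A_-$ and given $A_+$ are both within $1/4$ of the standard Gaussian law.

Let $N$ be the function that Lemma 3 assigns to the unconditioned, log-concave vector $Z$. One of the sets $H_-=\{N\le1/a\}$ and $H_+=\{N\ge1/a\}$ has Gaussian measure at least $1/2$. For that choice of sign,
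$$\mathbb P(A_\pm\cap\{W\in H_\pm\})\ge p\,\big(\tfrac12-\tfrac14\big)=p/4.$$
But $N(Z)=\sqrt{1+T}\,N(W)$. So $N(Z)\le e^{-\delta}$ on $A_-\cap\{W\in H_-\}$, and $N(Z)\ge e^\delta$ on $A_+\cap\{W\in H_+\}$. In either case Lemma 3 gives (6).

Since $p/4=2^{-L-1}$ and $\log\cosh(\delta/2)\ge\delta^2/10$, inequality (6) implies $k\delta^2\le CL$. As $\delta\le1\le L$,
$$\frac{\delta^2\sqrt n}{384\,b_0L}\le(k+1)\delta^2\le CL.$$
Hence $L\ge c\delta n^{1/4}$, which proves (5).

It remains to center at the mean. Let $m$ be a median of $T$. Since $\mathbb ET=1$, we have $m\le2$. Apply (5) to $(u,v)=(m,m+t)$ and, when $t\le m$, to $(m-t,m)$. This gives
$$\mathbb P(|T-m|\ge t)\le Ce^{-ctn^{1/4}}\qquad(0\le t\le2).\tag{7}$$
By (7), (2) and Cauchy–Schwarz,
$$\mathbb E(T-m)^2\le\int_0^22t\,\mathbb P(|T-m|\ge t)\,dt+\sqrt{\mathbb E(T-m)^4\;\mathbb P(|T-m|\ge2)}\le\frac C{\sqrt n}.$$
The left side equals $\mathbb E(T-1)^2+(m-1)^2$. This proves the variance bound and shows that $|m-1|\le Cn^{-1/4}$. We may therefore replace $m$ by $1$ in (7), after increasing $C$. $\square$

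## 5. Removing the noise

Smoothing estimates of the following kind appear in [K1] and [EK]. The gradient bound behind this one is also known; see [EGT]. We include a short proof.

**Lemma 5.** *If $Z$ is isotropic and log-concave in $\mathbb R^\ell$, then $d(Z,Z+\varepsilon G)\le C\ell\varepsilon$ for all $\varepsilon>0$.*

*Proof.* Let $G'$ be an independent copy of $G$. As $\tau\to0$, the vector $Z+\tau G'$ tends to $Z$ in total variation, so it suffices to prove the bound for $Z+\tau G'$. We may thus assume that $Z$ is centered, has a positive Schwartz density $f=e^{-V}$ with $V$ convex, and, by (2), satisfies $\mathbb E|\langle x,Z\rangle|\ge c|x|$ for all $x$.

Integration by parts gives $\mathbb E\nabla V(Z)=0$ and $\mathbb E\langle\nabla V(Z),Z\rangle=\ell$. By convexity,
$$D(y,z):=V(y)-V(z)-\langle\nabla V(z),y-z\rangle\ge0.$$
For independent copies $Z_1,\dots,Z_4$ of $Z$, we therefore have $\mathbb E|D(Z_i,Z_j)|=\mathbb ED(Z_i,Z_j)=\ell$ when $i\ne j$. Moreover,
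$$\langle\nabla V(z)-\nabla V(z'),y-y'\rangle=D(y',z)-D(y,z)+D(y,z')-D(y',z').$$
Using Jensen's inequality in the variables $Z_3,Z_4$, we obtain
$$c\int|\nabla f|\le\mathbb E|\langle\nabla V(Z_1),Z_2\rangle|\le\mathbb E|\langle\nabla V(Z_1)-\nabla V(Z_3),\,Z_2-Z_4\rangle|\le4\ell.$$
Finally, $\int|f(z-x)-f(z)|\,dz\le\int|\langle\nabla f,x\rangle|$ for every $x$. Averaging over $x=\varepsilon G$ gives
$$2\,d(Z,Z+\varepsilon G)\le\varepsilon\int|\nabla f|\le C\ell\varepsilon.\qquad\square$$

## 6. Proof of Theorem 1

We may assume $\ell\le\sqrt n$, since otherwise the bound is trivial. Put $\varepsilon=\ell^{-1/4}n^{-1/8}\le1$ and $s_0=\sqrt{1+\varepsilon^2}$. For an $\ell\times n$ matrix $M$, define
$$F(M)=d(MX+\varepsilon G,\ s_0G).$$
By isotropy, $\mathbb E|(M-M')X|\le\|M-M'\|$. So $F$ is $(1/\varepsilon)$-Lipschitz, by (4).

If the rows of a matrix $Q$ form an orthonormal basis of $E$, then $QX$ is isotropic and log-concave. Lemma 5, applied to $QX$ and to a standard Gaussian vector, gives
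$$d(P_EX,G_E)=d(QX,G)\le F(Q)+C\ell\varepsilon.\tag{8}$$

**The mean of $F(\Gamma)$.** Let $Y=X/\sqrt T$ if $T\ge1/4$, and $Y=0$ otherwise. In both cases
$$|Y|\le\sqrt n,\qquad|\langle Y,\theta\rangle|\le2|\langle X,\theta\rangle|,\qquad|X-Y|\le\sqrt n\,|\sqrt T-1|\le\sqrt n\,|T-1|.$$
So Lemma 4 applies to $Y$ with $k=\ell$ and $b=2b_0$. In its notation, $MY+\varepsilon G=s_0W_M$ whenever $T\ge1/4$. By (4) and the triangle inequality,
$$F(M)\le\frac{\mathbb E|M(X-Y)|}\varepsilon+\mathbb P(T<1/4)+\Delta(M).$$
Average over $M=\Gamma$, using $\mathbb E|\Gamma x|\le\sqrt{\ell/n}\,|x|$. Theorem 2 gives $\mathbb E|T-1|\le Cn^{-1/4}$, and so
$$\mathbb EF(\Gamma)\le\Big(\frac{\sqrt\ell}\varepsilon+\frac43\Big)\mathbb E|T-1|+\Big(\frac{12\,b_0\ell}{\varepsilon^2\sqrt n}\Big)^{1/2}\le\frac{C\sqrt\ell}{\varepsilon n^{1/4}}.\tag{9}$$

**Passing to a random subspace.** Let $S=\Gamma\Gamma^{\mathsf T}$ and $Q=S^{-1/2}\Gamma$, so that $Q$ has orthonormal rows. Right multiplication by an orthogonal matrix $U$ preserves the law of $\Gamma$, fixes $S$, and sends $Q$ to $QU$. Hence $Q$ is independent of $S$, and its row space $E$ has law $\sigma_{n,\ell}$. Also,
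$$\|\Gamma-Q\|=\|S^{1/2}-I\|\le\|S-I\|,\qquad\mathbb E\|S-I\|^2=\frac{\ell(\ell+1)}n\le\frac{2\ell^2}n.$$
The event $\{\|S-I\|\le2\ell/\sqrt n\}$ therefore has probability at least $1/2$ and is independent of $Q$. On this event, $F(\Gamma)\ge F(Q)-2\ell/(\varepsilon\sqrt n)$. Gaussian concentration now gives
$$\mathbb P\Big(F(Q)>\mathbb EF(\Gamma)+\frac2{\varepsilon n^{1/4}}+\frac{2\ell}{\varepsilon\sqrt n}\Big)
\le2\,\mathbb P\Big(F(\Gamma)>\mathbb EF(\Gamma)+\frac2{\varepsilon n^{1/4}}\Big)\le2e^{-2\sqrt n}\le e^{-\sqrt n}.$$

Combine this with (8) and (9), noting that $\ell/\sqrt n\le\sqrt\ell/n^{1/4}$. Outside a set of subspaces of measure at most $e^{-\sqrt n}$,
$$d(P_EX,G_E)\le C\Big(\frac{\sqrt\ell}{\varepsilon n^{1/4}}+\ell\varepsilon\Big)=2C\,\ell^{3/4}n^{-1/8}.$$
The last assertion of the theorem follows because $\frac34\cdot\frac1{14}-\frac18=-\frac1{14}$. $\square$
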